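\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{``Shorter-Dot'': The Exact Length of Coded Short Dot Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear transform $Ax$, with $A$ of size $M\times N$, can be protected against stragglers by giving each of $P$ processors one sparse dot product, in such a way that any $K$ results determine $Ax$. The Short-Dot code of Dutta, Cadambe and Grover uses dot products of length $N(P-K+M)/P$, and their converse leaves a gap that can be exponential in $P$. We close this gap. For $2\le M<K\le P$ and $N$ a large multiple of $P$, the optimal length is exactly
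\[
\frac NP(P-K+M)-(M-1)-\left\lfloor\frac{(K-M)(P-K)}{P}\right\rfloor .
\]
We achieve this length for every real matrix when $N\ge P^22^P$, and for almost every matrix when $N\ge P^2$; often $N\ge3P$ is enough. For almost every matrix, no strategy does better. For almost every matrix we also determine the optimal average length for every multiple $N$ of $P$, however small.
\end{abstract}

\section{Introduction}
This work determines how short the dot products of a straggler-tolerant linear transform can be. A distributed computation that needs all of its processors runs at the speed of the slowest one. Coding removes this dependence~\cite{lee,tandon}: the processors perform redundant tasks, and the fusion node decodes from those that finish first. The redundancy is paid for in the computation, storage and input communication of each processor.

We use the model of Dutta, Cadambe and Grover~\cite{dcg}. A matrix $A\in\R^{M\times N}$ is known in advance. It is encoded into $F\in\R^{P\times N}$, and processor $l$ computes the dot product of the input $x$ with row $l$ of $F$. We call $F$ \emph{valid} if the span of any $K$ of its rows contains the rows of $A$. The sparsity of a row is its number of nonzero entries. Let $s(A)$ and $\bar s(A)$ be the minimum, over valid $F$, of the largest and of the average row sparsity. For $P\mid N$, Short-Dot shows that $s(A)\le N(P-K+M)/P$.

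\medskip\noindent\textbf{How much of this length is necessary?}\\
Short-Dot fixes its encoding matrix without looking at $A$. If the encoding matrix is chosen after seeing $A$, each of its free parameters might be spent on one more zero in $F$. We count these parameters, show that all of them can be spent, and show that nothing else can be gained. Write
\[
t=P-K,\qquad d=K-M,\qquad w=t+M=P-d,\qquad \Delta=Kw-P=(M-1)P+dt .
\]
Thus $t$ is the number of stragglers, and $w$ is the number of nonzero entries that Short-Dot allows in each column. The number of parameters turns out to be $\Delta$, and the optimal length is
\begin{equation}\label{eq:star}
s^\star=\left\lceil\frac{Nw-\Delta}{P}\right\rceil .
\end{equation}
When $P\mid N$, this is the expression in the abstract. Our main contributions are the following.
\begin{enumerate}
\item We prove $s(A)\le s^\star$ for \emph{every} real matrix when $N\ge P^22^P$ (Theorem~\ref{thm:every}).
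\item For almost every $A$, we give an explicit construction that achieves $s^\star$ from a threshold $N_1<P^2$ onwards. The same construction has optimal average sparsity for every multiple $N$ of $P$ (Theorem~\ref{thm:generic}).
\item We prove a matching converse for almost every $A$, with no restriction on $N$ (Theorem~\ref{thm:converse}). In particular, $\max_A s(A)=s^\star$ when $N\ge P^22^P$.
\end{enumerate}
For $N<N_1$ we do not determine the largest row sparsity in general. For such multiples of $P$ we bound it within an explicit additive term.

The closest earlier work is that of Suh, Lee and Suh~\cite{suh}, to whom the idea of designing the encoding matrix is due. They show that Short-Dot is optimal when this matrix is fixed, obtain a strictly sparser scheme by designing it, and give a bound on the possible sparsity.\footnote{This description follows the abstract of~\cite{suh}, and we make no numerical comparison with its formulas. Since our two bounds coincide, neither a scheme nor a converse can improve on them in the ranges covered here.} Wan, Sun, Ji and Caire~\cite{wan} show, over large finite fields, that length $t+1$ suffices for a random $A$ when $N=P$. That case already exhibits the saving $M-1$. Namboodiri, Peter, Malak and Elia~\cite{npme1,npme2} treat the problem without stragglers. Their degrees-of-freedom bound over $\R$ is our converse at $t=0$, and they attain it under a divisibility condition. Mathew and Krishnan~\cite{mk} recently showed that the Short-Dot length is optimal for large $N$ when a cyclic sparsity pattern is fixed in advance and must serve every $A$. For $K=M+1$, the count $\Delta$ is the one that appears in Whiteley's theorem on lifting pictures~\cite{whiteley}.

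Unless stated otherwise, we assume $2\le M<K\le P$. For $M=1$, Short-Dot is already known to be optimal~\cite{dcg}, and $K=M$ is discussed in Section~\ref{sec:discussion}. A matrix is \emph{generic} if its entries are algebraically independent over $\Q$. Almost every real matrix is generic. We write $\|F\|_0$ for the number of nonzero entries of $F$.

\subsection{Comparison with existing strategies}
Table~\ref{tab} compares the bounds. The saving over Short-Dot is additive, and it is proportionally largest when $N/P$ is moderate. For $(M,K,P,N)=(50,75,100,300)$, Short-Dot has length $225$, while the optimum for generic $A$ is $170$. For the parameters $(10,18,20,785)$ of the experiment in~\cite{dcg}, the Short-Dot formula gives $471$ and the better of the two converses in~\cite{dcg} gives $118$. The optimum for generic $A$ is $462$.

\begin{table}[ht]
\centering
\caption{Bounds on the length of the dot products}\label{tab}
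\begin{tabular}{llll}
\toprule
Result & Bound & Matrices & Range\\
\midrule
Short-Dot~\cite{dcg} & $s\le Nw/P$ & every & $P\mid N$\\
Theorem~\ref{thm:every} & $s\le\lceil (Nw-\Delta)/P\rceil$ & every & $N\ge P^22^P$\\
Theorem~\ref{thm:generic} & $s\le\lceil (Nw-\Delta)/P\rceil$ & generic & $N\ge N_1$\\
Theorem~\ref{thm:generic} & $\bar s\le\max\{N(t+1),\,Nw-\Delta\}/P$ & generic & $P\mid N$\\
\midrule
Converse of~\cite{dcg} & $\bar s> \big(Nw-M^2\binom{P}{d+1}\big)/P$ & some & all $N$\\
Theorem~\ref{thm:converse} & $\bar s\ge\max\{N(t+1),\,Nw-\Delta\}/P$ & generic & all $N$\\
\bottomrule
\end{tabular}
\end{table}

\section{Our coded parallelization strategy: Shorter-Dot}
As in~\cite{dcg}, we append a $d\times N$ matrix $Z$ to $A$ and set $F=B\left[\begin{smallmatrix}A\\ Z\end{smallmatrix}\right]$, where $B$ is $P\times K$. Write the rows of $B$ as $b_l=(u_l,\beta_l)\in\R^M\times\R^d$. To \emph{encode} a column $a$ of $A$ is to choose the corresponding column $z$ of $Z$. The resulting column of $F$ has entries $\ip{u_l}{a}+\ip{\beta_l}{z}$.

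We call $B$ \emph{admissible} if any $K$ of the $b_l$ are linearly independent and any $d$ of the $\beta_l$ are linearly independent. These are the conditions of~\cite[Remark 1]{dcg}, and a Vandermonde matrix with distinct nodes satisfies them. The first condition makes $F$ valid for every $Z$. The second lets us encode any column so that it vanishes in any $d$ prescribed rows.

Our plan is to choose $B$ so that a \emph{core} set of columns receives $\Delta$ additional zeros. The other columns are then used to even out the rows.

\begin{theorem}\label{thm:every}
If $N\ge P^22^P$, then every $A\in\R^{M\times N}$ has a valid $F$ in which each row has sparsity at most $s^\star$.
\end{theorem}

\noindent\textit{Proof:} We begin with the evening-out step, which uses McNaughton's wrap-around rule~\cite{mcn}.

\begin{lemma}\label{lem:balance}
Let $B$ be admissible. Suppose all but $n$ columns have been encoded, and that row $l$ has at most $\kappa_l$ nonzero entries among them. Suppose the integers $\kappa_l$ have mean $\bar\kappa$ and satisfy
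\[
-nd/P\le\kappa_l-\bar\kappa\le nw/P\qquad\text{for all } l.
\]
Then the remaining columns can be encoded so that every row has sparsity at most $\lceil\bar\kappa+nw/P\rceil$.
\end{lemma}

\noindent\textit{Proof:} Since $w+d=P$, the numbers $\bar\kappa+nw/P-\kappa_l$ lie in $[0,n]$. Their sum is the integer $nw$. Round each up or down to an integer $\nu_l$, preserving the sum. Form a list with $\nu_1$ copies of $1$, then $\nu_2$ copies of $2$, and so on, and deal it cyclically to the $n$ columns. Each column receives $w$ indices, and they are distinct because $\nu_l\le n$. Encode the column so that it vanishes in the other $d$ rows. Row $l$ then has sparsity at most $\kappa_l+\nu_l\le\lceil\bar\kappa+nw/P\rceil$. \done

The next lemma supplies the core.

\begin{lemma}\label{lem:core}
If $N\ge(2^P+2)\Delta$, then for every $A$ there are an admissible $B$ and $\Delta$ columns of $A$, each of which can be encoded with at least $d+1$ zeros.
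\end{lemma}

\noindent\textit{Proof:} Let $e_1,\dots,e_d$ be the unit vectors of $\R^d$. We look for $B$ of the form
\[
b_l=(u_l,c_{l1},\dots,c_{ld})\quad(1\le l\le w),\qquad b_{w+k}=(0,e_k)\quad(1\le k\le d),
\]
with $c_{1k}=1$ for all $k$. Admissibility asks that $\binom PK+\binom Pd\le2^P$ determinants be nonzero.

Suppose any $M$ of $u_1,\dots,u_w$ are independent. We claim that each of these determinants is a nonzero polynomial in the variables $c_{lk}$, $l\ge2$. Up to sign, a $K\times K$ minor of $B$ is a minor formed from $M+k$ of the first $w$ rows, all $M$ columns of the $u$-part, and $k$ columns of the $c$-part, for some $k\ge0$. Match these $k$ columns with $k$ of the rows, avoiding row $1$. The coefficient of the corresponding monomial is, up to sign, the determinant of the other $M$ vectors $u_l$, which is nonzero. A $d\times d$ minor of the $\beta$-part is, up to sign, a square (possibly empty) minor of $(c_{lk})$. This matrix has one row of ones and independent variables elsewhere, so the claim follows.

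Each polynomial has degree at most one in each variable. Hence, if we fix the variables one at a time, at most $2^P$ values of the current variable make some polynomial vanish identically. Call these values \emph{bad}. If bad values are always avoided, the final $B$ is admissible.

\textbf{Case 1: some hyperplane $u^\perp$ of $\R^M$ contains at least $\Delta$ columns of $A$.} Take $u_1=u$, and complete $B$ to an admissible matrix as above. Encode $\Delta$ of these columns with $z=0$. Each vanishes in row $1$ and in the last $d$ rows.

\textbf{Case 2: every hyperplane contains fewer than $\Delta$ columns.} We select $\Delta$ columns one by one. Since $N\ge(2^P+2)\Delta$, we can always find an unused column outside any $2^P+1$ given proper subspaces.

First choose $u_1,\dots,u_w$ in turn. To choose $u_l$, take a nonzero vector $y$ orthogonal to each set of $\min\{l-1,M-1\}$ earlier $u$'s. This gives at most $2^P$ vectors $y$. Starting from $E=\{0\}$, repeat the following $M-1$ times: pick an unused column outside all the subspaces $E+\R y$, and enlarge $E$ by it. These subspaces are proper because $\dim E\le M-2$ at each pick. Each pick raises $\dim E$ by one and keeps every $y$ outside $E$. Let $u_l$ be a normal vector of the final hyperplane $E$. Then $\ip{u_l}{y}\ne0$ for every $y$, so any $M$ or fewer of $u_1,\dots,u_l$ are independent. Encode the $M-1$ picked columns with $z=0$. They vanish in row $l$ and in the last $d$ rows.

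Next fix the $c_{lk}$ for $2\le l\le w$ and $1\le k\le d$ in turn. Pick an unused column $a$ outside $u_1^\perp$ and outside $(u_l-\gamma u_1)^\perp$ for each bad value $\gamma$. These are hyperplanes because $u_1$ and $u_l$ are independent. Set
\[
c_{lk}=\ip{u_l}{a}/\ip{u_1}{a},\qquad z=-\ip{u_1}{a}\,e_k .
\]
This value of $c_{lk}$ is not bad. The encoded column vanishes in rows $1$ and $l$, and in the $d-1$ rows $w+k'$ with $k'\ne k$.

The number of columns used is $w(M-1)+(w-1)d=Kw-P=\Delta$. \done

Since $\Delta\le P^2-P$ and $2P-2\le2^P$, we have $N\ge P^22^P\ge(2^P+2)\Delta$, so Lemma~\ref{lem:core} applies. In each core column, mark $w-1$ positions that include all its nonzero entries. Let $\kappa_l$ be the number of marks in row $l$. Then $0\le\kappa_l\le\Delta$ and $P\bar\kappa=\Delta(w-1)$. There are $n=N-\Delta\ge P\Delta$ other columns, and $d,w\ge1$, so Lemma~\ref{lem:balance} applies. It bounds every row sparsity by $\lceil(\Delta(w-1)+nw)/P\rceil=s^\star$. \done

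\subsection{Fewer columns for generic matrices}
The core above is very unevenly spread over the rows, and it gains only one zero per column. For generic $A$ we can build a compact and nearly even core. Define
\[
N_1=P\left(1+\left\lceil\frac{dt}{P(M-1)}\right\rceil+\left\lceil\frac td\right\rceil\right),
\qquad L=\frac1P\max\{N(t+1),\,Nw-\Delta\}.
\]
We always have $N_1\le P(1+d+t)<P^2$. If $t\le d$ and $dt\le P(M-1)$, then $N_1\le3P$.

\begin{theorem}\label{thm:generic}
Let $A$ be generic.
\begin{enumerate}
\item[(a)] If $P\mid N$, then $\bar s(A)\le L$.
\item[(b)] If $N\ge N_1$, then $s(A)\le s^\star$.
\item[(c)] If $P\mid N$, then $s(A)\le\lceil L\rceil+\min\{\lfloor dt/P\rfloor,\ (M-1)\lceil t/d\rceil\}$.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof:} All three parts follow from one lemma. Its construction is modeled on periodic splines and their locally supported bases~\cite{deboor}, though it uses no results about them.

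\begin{lemma}\label{lem:spline}
Let $r\ge0$ be an integer, and let $A$ be generic with $(1+r)P$ columns. There are an admissible $B$ and an encoding of all columns such that row $l$ has sparsity at most
\[
\kappa_l=(1+r)w-(M-1)-\zeta_l,
\]
where the $\zeta_l$ are integers with $0\le\zeta_l\le t$ and $\sum_l\zeta_l=\min\{dt,\ rP(M-1)\}$.
\end{lemma}

\noindent\textit{Proof:} Row and block indices are taken modulo $P$.

\textbf{Sparsity pattern.} Split the columns into $P$ blocks. Block $i$ has one \emph{pivot} column $p_i$ and $r$ \emph{ordinary} columns. It will be supported on rows $i,\dots,i+w-1$. Equivalently, row $l$ will be supported on blocks $l-w+1,\dots,l$.

Let $R=\{l:\lfloor(l+1)d/P\rfloor>\lfloor ld/P\rfloor\}$. This set has $d$ elements, and any $t$ consecutive indices contain $\lfloor dt/P\rfloor$ or $\lceil dt/P\rceil$ of them. Each row $l\in R$ \emph{requests} one zero in each of the $t$ blocks $i$ with $l-w+2\le i\le l-M+1$. So block $i$ receives its requests from the elements of $R$ among the $t$ rows $i+M-1,\dots,i+w-2$.

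Assign the requests of each block to its ordinary columns, at most $M-1$ per column. If some requests are left over, assign them under the same rule to dummy ordinary columns. We choose these so that the enlarged matrix is generic, and delete them at the end. Let $q_{i,l}$ be the column assigned to the request of row $l$ in block $i$. Let $\zeta_l$ count the requests of row $l$ assigned to genuine columns, so that $\zeta_l=0$ for $l\notin R$. The numbers of requests in different blocks differ by at most one and sum to $dt$. Therefore $\sum_l\zeta_l=\min\{dt,rP(M-1)\}$.

\textbf{Construction.} We proceed under four conditions (C1)--(C4), which are verified afterwards. Let $v_i\in\R^M$ be the generalized cross product of $p_{i-M+2},\dots,p_i$. It is orthogonal to these $M-1$ vectors. Assume:
\begin{itemize}
\item[(C1)] any $M$ consecutive $v_i$ are independent;
\item[(C2)] $\ip{v_{i-1}}{q_{i,l}}\ne0$ for every request.
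\end{itemize}
A \emph{spline} is a cyclic sequence $\sigma=(\sigma_i)$ of $P$ vectors in $\R^M$ whose jumps satisfy $\sigma_{i+1}-\sigma_i\in\R v_i$. It defines a row vector $f(\sigma)$, whose entry at a column $a$ of block $i$ is $\ip{\sigma_i}{a}$. Constant splines give the row space of $A$.

A spline is specified by $\sigma_0$ and by $P$ jumps that sum to zero. By (C1), the space $\mathcal S$ of splines therefore has dimension $M+P-M=P$. Let $\mathcal S_l$ be the subspace of splines that vanish outside blocks $l-w+1,\dots,l$. Its elements are specified by $w+1\le P$ jumps, along $v_{l-w},\dots,v_l$, that sum to zero. Hence $\dim\mathcal S_l=w+1-M=t+1$.

If $\sigma\in\mathcal S_l$ and $l-M+2\le i\le l$, then $\sigma_i\in\spn(v_i,\dots,v_l)$, and all these vectors are orthogonal to $p_i$. So $f(\sigma)$ vanishes at $M-1$ pivots inside its $w$ blocks.

For $l\in R$, define $\sigma^l\in\mathcal S_l$ by $\sigma^l_{l-w+1}=v_{l-w}$ and
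\begin{equation}\label{eq:rec}
\sigma^l_i=\sigma^l_{i-1}-\frac{\ip{\sigma^l_{i-1}}{q_{i,l}}}{\ip{v_{i-1}}{q_{i,l}}}\,v_{i-1}
\qquad(l-w+2\le i\le l-M+1).
\end{equation}
The last $M$ jumps, along $v_{l-M+1},\dots,v_l$, are chosen to return to zero. By (C1) this can be done in exactly one way. Thus $\sigma^l$ is the unique element of $\mathcal S_l$ that has first value $v_{l-w}$ and meets all requests of row $l$.

Index the coordinates of $\R^d$ by $R$. Define the linear map $\Sigma:\R^K\to\mathcal S$ by
\[
\Sigma(u,\beta)=(\text{the constant spline }u)+\sum_{k\in R}\beta(k)\,\sigma^k .
\]
The subspace $\mathcal S_l$ has codimension $P-t-1=K-1$ in $\mathcal S$, so $\Sigma^{-1}(\mathcal S_l)\ne\{0\}$. Assume:
\begin{itemize}
\item[(C3)] for every $l$, the space $\Sigma^{-1}(\mathcal S_l)$ is a line, spanned by a vector $b_l$;
\item[(C4)] the matrix $B$ with rows $b_l$ is admissible.
\end{itemize}
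Let $Z$ have rows $f(\sigma^k)$, $k\in R$. Then row $l$ of $F=B\left[\begin{smallmatrix}A\\ Z\end{smallmatrix}\right]$ is $f(\Sigma(b_l))$, with $\Sigma(b_l)\in\mathcal S_l$. For $l\in R$, (C3) forces $b_l$ to be a multiple of $(0,e_l)$, so this row is a multiple of $f(\sigma^l)$. After the dummy columns are deleted, row $l$ has sparsity at most $\kappa_l$.

\textbf{Verification of (C1)--(C4).} Given the preceding conditions, each condition follows from the nonvanishing of finitely many rational functions of the columns, with rational coefficients. For (C3) these are minors of size $K-1$ of the linear systems that define the $b_l$. The same minors express the $b_l$ rationally, by Cramer's rule. A rational function that is nonzero somewhere is nonzero at every generic point. So it suffices to exhibit one real choice of the columns that satisfies all four conditions.

Start from any admissible matrix, with rows $b^0_l$. Let $U=\R^M\times\{0\}\subset\R^K$. By admissibility, there is a unique linear map $T_i:\R^K\to\R^M$ with
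\[
T_i(u,0)=u,\qquad \ker T_i=\spn(b^0_{i-d},\dots,b^0_{i-1}).
\]
Put $u_{i,l}=T_i(b^0_l)$ and $v^0_i=u_{i,i}$. Any $K$ rows are independent, so any $M$ of $u_{i,i},\dots,u_{i,i+w-1}$ are independent.

The map $T_{i+1}-T_i$ vanishes on the hyperplane spanned by $U$ and $b^0_{i-d+1},\dots,b^0_{i-1}$, and it sends $b^0_i$ to $-v^0_i\neq0$. Its image is therefore $\R v^0_i$. This has two consequences.
\begin{itemize}
\item We have $v^0_{i+k}\in u_{i,i+k}+\spn(v^0_i,\dots,v^0_{i+k-1})$. So any $M$ consecutive $v^0_i$ are independent.
\item Since $i+w-1\equiv i-1-d$, we have $u_{i-1,i+w-1}=0$. So $u_{i,i+w-1}$ is a nonzero multiple of $v^0_{i-1}$.
\end{itemize}

Choose $p_j\ne0$ orthogonal to $v^0_j,\dots,v^0_{j+M-2}$. Then $\ip{p_j}{v^0_{j+M-1}}\ne0$. The matrix of products $\ip{p_j}{v^0_k}$, for $i-M+2\le j\le i$ and $i+1\le k\le i+M-1$, is triangular with nonzero diagonal. Hence $p_{i-M+2},\dots,p_i$ are independent. They are all orthogonal to $v^0_i$, so $v_i$ is a nonzero multiple of $v^0_i$. This gives (C1).

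An ordinary column of block $i$ serves at most $M-1$ of the rows $i+M-1,\dots,i+w-2$. Choose it orthogonal to their vectors $u_{i,l}$, but not to $u_{i,i+w-1}$. This gives (C2).

Now $T(b)=(T_i(b))_i$ is a spline for every $b\in\R^K$. Any $d+1$ rows are independent, so induction on $k$ gives
\[
\bigcap_{i=l+1}^{l+k}\ker T_i=\spn(b^0_{l+k-d},\dots,b^0_l)\qquad(1\le k\le d).
\]
The case $k=d$ says that $T^{-1}(\mathcal S_l)=\R b^0_l$. For $l\in R$, the spline $T(b^0_l)$ meets the requests of row $l$, and its first value is a nonzero multiple of $v_{l-w}$. By uniqueness, $T(b^0_l)=\lambda_l\sigma^l$ with $\lambda_l\ne0$.

Let $G$ be the automorphism of $\R^K$ that fixes $U$ pointwise and sends $b^0_l$ to $\lambda_l(0,e_l)$ for $l\in R$. Then $T=\Sigma\circ G$, and so $\Sigma^{-1}(\mathcal S_l)=\R\,Gb^0_l$. This gives (C3). Finally, $G$ preserves both independence and independence modulo $U$, which gives (C4). \done

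For (a), write $N=mP$ and take $r=m-1$. Then
\begin{equation}\label{eq:L}
\bar\kappa=mw-(M-1)-\min\{dt/P,\ (m-1)(M-1)\}=L .
\end{equation}

For (b), apply Lemma~\ref{lem:spline} to $(1+r)P$ of the columns, with $r=\lceil dt/(P(M-1))\rceil$. Then $P\bar\kappa=(1+r)Pw-\Delta$ and $|\kappa_l-\bar\kappa|\le t$. There remain $n\ge P\lceil t/d\rceil$ columns. We have $nd/P\ge t$, and also $nw/P\ge t$ because $w\ge t$ and $n\ge P$ when $t\ge1$. Lemma~\ref{lem:balance} gives $s(A)\le s^\star$.

For (c), write $N=mP$ and take $r=\max\{0,\ m-1-\lceil t/d\rceil\}$. Lemma~\ref{lem:balance} again applies: if $r>0$ then $n=P\lceil t/d\rceil$, and if $r=0$ then all $\kappa_l$ are equal. It gives
\[
s(A)\le mw-(M-1)-\min\{\lfloor dt/P\rfloor,\ r(M-1)\}.
\]
Comparing this with the ceiling of~\eqref{eq:L} proves (c). \done

\section{Limits on the length of the dot products}
We now show that $\Delta$ additional zeros are the most that any strategy can obtain. We make no assumption on the rank or the structure of $F$.

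\begin{theorem}\label{thm:converse}
Let $1\le M\le K\le P$, let $N\ge1$, and let $A$ be generic. Every valid $F$ satisfies
\[
\|F\|_0\ \ge\ \max\{N(t+1),\ Nw-\Delta\}.
\]
\end{theorem}

The first term is~\cite[Theorem 2]{dcg}. For the second, we describe the decoder by a matrix with at most $\Delta$ free parameters. Once this matrix is fixed, a column of $F$ with $k$ nonzero entries confines the corresponding column of $A$ to a subspace of dimension at most $k-t$. Together, these parameters must account for all $MN$ entries of $A$.

\medskip\noindent\textit{Proof:} Let $V=\R^M\times\{0\}\subset\R^w$. Let $A_j$ be column $j$ of $A$, and let $S_j$ be the support of column $j$ of $F$. Lemma~\ref{lem:H} below gives a $w\times P$ matrix $H$, whose last $t$ rows are independent and whose columns $h_l$ satisfy:
\begin{itemize}
\item[(i)] $(A_j,0)\in\spn(h_l:l\in S_j)$ for every $j$;
\item[(ii)] the span of any $t$ columns of $H$ meets $V$ only in $0$.
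\end{itemize}
Since $A_j\ne0$, these properties force $|S_j|\ge t+1$, which proves the first bound. Put $V_j=V\cap\spn(h_l:l\in S_j)$. The span of $t$ of these columns meets $V$ trivially, and each further column raises the dimension of the intersection by at most one. Hence
\begin{equation}\label{eq:dim}
\dim V_j\le|S_j|-t .
\end{equation}

We next normalize $H$. The spaces $V_j$ do not change if we rescale a column of $H$, or apply an automorphism of $\R^w$ that fixes $V$ pointwise. Some $t$ columns of $H$ are independent modulo $V$, so we may assume they are the last $t$ unit vectors. The other columns form a $w\times K$ matrix $X$. We may still rescale each column of $X$. We may also rescale each of its last $t$ rows, restoring the unit columns by column scaling.

Form a multigraph with one vertex for each column of $X$, one for each of its last $t$ rows, and one special vertex for its first $M$ rows together. Each nonzero entry of $X$ is an edge that joins its row to its column. Choose a maximal spanning forest and root each tree, taking the special vertex as the root of its tree. By rescaling the non-root vertices from the roots outwards, we can make every forest entry equal to $1$.

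The number of other nonzero entries is the cycle rank of the multigraph. Cycle rank cannot decrease when edges are added. If all $wK$ entries were nonzero, the multigraph would be connected on $K+t+1$ vertices, with cycle rank $wK-(K+t)=\Delta$. So at most $\Delta$ entries of the normalized $H$ differ from $0$ and $1$.

The field $\Q(H)$ generated by these entries has transcendence degree at most $\Delta$. Each $V_j$ has a basis over $\Q(H)$, and $(A_j,0)\in V_j$. So adjoining the entries of $A_j$ raises the transcendence degree by at most $\dim V_j$. Since $A$ is generic, \eqref{eq:dim} gives
\[
MN\le\Delta+\sum_{j=1}^N(|S_j|-t)=\Delta+\|F\|_0-Nt ,
\]
which is the second bound. \done

It remains to construct $H$.

\begin{lemma}\label{lem:H}
Let $F$ be valid for $A\ne0$. Then $\operatorname{rank}F\le K$, and there is a $w\times P$ matrix $H$ that satisfies (i) and (ii) and whose last $t$ rows are independent.
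\end{lemma}

\noindent\textit{Proof:} Suppose $F$ had $K+1$ independent rows. A nonzero row of $A$ lies in the span of any $K$ of them. So every coefficient in its unique expansion in these $K+1$ rows is zero, a contradiction. Hence $\operatorname{rank}F\le K$, and the left null space $\mathcal N$ of $F$ has dimension at least $t$.

Choose $t$ independent vectors of $\mathcal N$ such that, for every set $I$ of $t$ coordinates, their restrictions to $I$ span the restriction of $\mathcal N$ to $I$. Each such restriction has dimension at most $t$, so almost every choice works. Write $A=DF$, and let $H$ consist of $D$ followed by these $t$ rows. Then $HF=\left[\begin{smallmatrix}A\\0\end{smallmatrix}\right]$, which gives (i).

For (ii), let $y$ be supported on a set $I$ of $t$ coordinates, and suppose $Hy\in V$. Then $y$ is orthogonal to the $t$ chosen vectors, and hence to all of $\mathcal N$. So $y=Fx$ for some $x$. The $K$ rows of $F$ outside $I$ are orthogonal to $x$, and validity gives $Ax=0$. Thus $Dy=Ax=0$, and $Hy=0$. \done

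Combining the three theorems gives the exact trade-off.

\begin{corollary}
Let $2\le M<K\le P$.
\begin{enumerate}
\item If $N\ge P^22^P$, then $\max_{A\in\R^{M\times N}}s(A)=s^\star$.
\item If $A$ is generic and $N\ge N_1$, then $s(A)=s^\star$.
\item If $A$ is generic and $P\mid N$, then $\bar s(A)=\frac1P\max\{N(t+1),\,Nw-\Delta\}$.
\item If $A$ is generic, $P\mid N$ and $dt<P$, then $s(A)=Nw/P-(M-1)$.
\end{enumerate}
\end{corollary}

\section{Encoding and Decoding Complexity}
\subsection{Encoding}
For generic $A$, the matrix $B$ comes from $P$ cross products, the recursion~\eqref{eq:rec}, and $O(P)$ linear systems of size polynomial in $P$. This takes a number of arithmetic operations that is polynomial in $P$ and independent of $N$. Each column outside the core then needs one $d\times d$ system and one multiplication by $B$, as in Short-Dot. The construction for arbitrary $A$ keeps track of up to $2^P$ determinants, and we regard it as an existence result.

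\subsection{Decoding}
The fusion node solves the $K\times K$ system given by the rows of $B$ that belong to the first $K$ processors to finish. The first $M$ unknowns are $Ax$. This takes $O(K^3)$ operations. Our $B$ is not in general a Vandermonde matrix, so the faster decoding of~\cite{dcg} does not carry over. We make no claim about numerical conditioning.

\section{Discussion}\label{sec:discussion}
\subsection{Waiting for only $M$ processors}
The hypothesis $K>M$ cannot be removed from Theorem~\ref{thm:every}. Let $K=M\ge2$ and $P>M(M-1)$. Let the columns of $A$ be the unit vectors of $\R^M$, with the first one repeated $N-M+1$ times. By Lemma~\ref{lem:H}, a valid $F$ has the same row space as $A$, so $F=BA$. Each column of $B$ is a column of $F$, and so has at most $M-1$ zeros. Thus $B$ has at most $M(M-1)<P$ zeros, and some row of $B$ has none. The corresponding row of $F$ is fully dense. Hence $s(A)=N$ for every $N\ge M$, whereas~\eqref{eq:star} equals $N-M+1$.

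\subsection{Inputs with few coordinates}
Two questions remain open. The first is whether $s(A)=\lceil L\rceil$ for generic $A$ and all $N$. For $N<N_1$ with $P\mid N$, we have the exact average, but for the largest row we have only Theorem~\ref{thm:generic}(c). The obstacle is that the requested zeros in Lemma~\ref{lem:spline} fall on just $d$ rows, and a few extra columns are needed to even this out. Spreading the requests over all rows leads to nonlinear equations that we have not solved. The second question is whether the threshold $P^22^P$ for arbitrary matrices can be made polynomial in $P$.

\end{document}
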